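\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\overline{\del}}
\newcommand{\eps}{\varepsilon}

\title[An elementary computation of $h^{1,1}_{\delbar}$]
{An elementary computation of $h^{1,1}_{\delbar}$ on $4$-dimensional
locally conformally almost-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,J,\omega)$ be a compact connected almost-Hermitian $4$-manifold whose
Lee form is closed. By a theorem of Tardini and Tomassini, the
$\delbar$-harmonic $(1,1)$-forms on $X$ make up a space of dimension $b_-+1$ if
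the Lee form is exact, and $b_-$ if it is not. We prove both statements by one
short argument, whose only analytic tools are integration by parts and dominated
convergence. It needs neither Gauduchon metrics nor a maximum principle, and it
reproves the almost-K\"ahler case, due to Holt and Zhang, instead of assuming it.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,J)$ be a compact connected almost-complex manifold. Each Hermitian metric
on it determines a Laplacian
$$
\Delta_{\delbar}=\delbar\,\delbar^*+\delbar^*\delbar,
$$
whose kernel $\mathcal{H}^{p,q}_{\delbar}$ on $(p,q)$-forms has a finite dimension
$h^{p,q}_{\delbar}$. For integrable $J$ these numbers can be read off from
Dolbeault cohomology, so the metric plays no role. For general $J$ there is no
Dolbeault complex, which led Kodaira and Spencer to the following problem
\cite[Problem 20]{hirzebruch}.
\smallskip

\noindent
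{\bf Question} {\em Are the numbers $h^{p,q}_{\delbar}$ determined by $J$ alone?}
\smallskip

Holt and Zhang \cite{holt-zhang} found that $h^{0,1}_{\delbar}$ is not. They also
obtained $h^{1,1}_{\delbar}=b_-+1$ for all almost-K\"ahler metrics in dimension
$4$ \cite[Proposition 6.1]{holt-zhang}, with $b_-$ the number of independent
anti-self-dual harmonic $2$-forms. Tardini and Tomassini then proved the next
result \cite[Theorem 3.7]{tardini-tomassini}, and used it to show that
$h^{1,1}_{\delbar}$ can change with the metric as well.
\vskip.2truecm
\noindent
{\bf Theorem 1} (Tardini--Tomassini)\ {\em On a compact connected
almost-Hermitian $4$-manifold $(X,J,\omega)$,
$$
h^{1,1}_{\delbar}=
\begin{cases}
b_-+1 & \text{if $\omega$ is globally conformally K\"ahler,}\\
b_-   & \text{if $\omega$ is strictly locally conformally K\"ahler.}
\end{cases}
$$
}
The terminology is that of \cite{tardini-tomassini}, and $J$ need not be
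integrable. Writing $d\omega=\theta\wedge\omega$, the first case means that the
Lee form $\theta$ is exact, and the second that it is closed but not exact.

For complex surfaces the result goes back to Gauduchon
\cite[Proposition II.6]{gauduchon}. Without any hypothesis on $\theta$, Holt
\cite[Theorem 3.1]{holt} showed that $h^{1,1}_{\delbar}$ is $b_-$ or $b_-+1$, and
Piovani and Tomassini \cite{piovani-tomassini} realized the larger value with
$d\theta\neq0$. Surveys can be found in \cite{piovani-survey,zhang}.

The proof in \cite{tardini-tomassini} treats the two cases separately, after
establishing that $h^{1,1}_{\delbar}$ is conformally invariant. The first case is
reduced to the theorem of Holt and Zhang. The second rests on Gauduchon's theorem
\cite{gauduchon-CRAS} that some conformal metric has co-closed Lee form; for that
metric a second order equation forces harmonic $(1,1)$-forms to have constant
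trace. The later treatments that we know, such as \cite{holt,piovani}, also pass
through a Gauduchon metric. Producing one means finding a positive solution of an
elliptic equation, which is usually done with Fredholm theory and the strong
maximum principle.

Here we keep the given metric and solve no elliptic equation. Both cases come from
the following Riemannian fact, see Lemma \ref{lemma:coexact}.
\vskip.2truecm
\noindent
{\bf Lemma 2}\ {\em If $\theta$ is a closed real $1$-form on a compact Riemannian
manifold, then no nonzero form $df+f\theta$ is $d^*$-exact.}
\vskip.2truecm

The reason is visible when $f>0$. If $\alpha=df+f\theta$ is $d^*$-exact, it is
orthogonal to the closed form $\alpha/f=d\log f+\theta$, so that
$\int|\alpha|^2/f=0$. For arbitrary $f$ we divide by $\sqrt{f^2+\eps^2}$ instead.
The lemma implies that $\delbar$-harmonic $(1,1)$-forms are closed and co-closed
(Proposition \ref{prop:splitting}), and such forms are easily counted
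(Theorem \ref{thm:main}). Section \ref{section:example}, on which the proof does
not depend, illustrates the result on the Kodaira--Thurston manifold.

Several ingredients are borrowed. The splitting $\psi=f\omega+\gamma$ and, for
constant $f$, the identity \eqref{eq:gamma} are used in
\cite[Proposition 3.4, Remark 3.5]{tardini-tomassini}. Closed and co-closed
$(1,1)$-forms were counted, by means of a Gauduchon metric, in
\cite[Theorem 3.4]{holt}; our count is the standard computation of twisted
cohomology in degree zero. The argument above for $f>0$ is familiar from the
relation between entropy production and rotation numbers of a diffusion, see
\cite[Chapter 5]{jiang-qian-qian}. The estimate \eqref{eq:ds} is a smooth version
of a truncation argument from the theory of convection--diffusion equations, cf.\
\cite{droniou-vazquez}. What we add is Lemma 2, proved directly with no
information on the sign of $f$, and its use in place of both Gauduchon's theorem
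and the theorem of Holt and Zhang.

\section{Preliminaries}\label{preliminaries}

This section sets up the notation and the linear algebra that we need. Manifolds
are connected and without boundary, and functions and forms are smooth. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm.

Let $(X,J,\omega)$ be a compact almost-Hermitian $4$-manifold, with volume form
$\omega^2/2$ and $\C$-linear Hodge operator $*$. Its {\em Lee form} is the unique
real $1$-form $\theta$ with $d\omega=\theta\wedge\omega$. There are no nonzero
forms of type $(3,0)$ or $(0,3)$, so $d=\del+\delbar$ on $(1,1)$-forms, whether or
not $J$ is integrable. The formal adjoints are $d^*=-*d\,*$ and
$\delbar^*=-*\del\,*$. Since
$(\Delta_{\delbar}\psi,\psi)=\|\delbar\psi\|^2+\|\delbar^*\psi\|^2$, a $(1,1)$-form
$\psi$ satisfies
\begin{equation}\label{eq:harmonic}
\psi\in\mathcal{H}^{1,1}_{\delbar}\quad\iff\quad
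\delbar\psi=0\ \text{ and }\ \del*\psi=0.
\end{equation}

Choose a local orthonormal coframe $\eta^1,\dots,\eta^4$ such that
$\eta^1+i\eta^2$ and $\eta^3+i\eta^4$ have type $(1,0)$, and put
$\eta^{jk}=\eta^j\wedge\eta^k$. A frame of the $(1,1)$-forms is
$$
\omega=\eta^{12}+\eta^{34},\qquad \eta^{12}-\eta^{34},\qquad
\eta^{13}+\eta^{24},\qquad \eta^{14}-\eta^{23}.
$$
The first form is self-dual, and the other three span the anti-self-dual
$2$-forms. So the $(1,1)$-forms are exactly the sums
\begin{equation}\label{eq:decomposition}
\psi=f\omega+\gamma,\qquad f\in\mathcal{C}^\infty(X,\C),\quad *\gamma=-\gamma,
\end{equation}
the pair $(f,\gamma)$ is unique, and $*\psi=f\omega-\gamma$. An anti-self-dual form
is $d$-harmonic exactly when it is closed. Hence the space $\mathcal{H}^-$ of
closed anti-self-dual complex $2$-forms has dimension $b_-$.

Finally,
$*(\eta^1+i\eta^2)=(\eta^2-i\eta^1)\wedge\eta^{34}=-i(\eta^1+i\eta^2)\wedge\omega$,
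and likewise for $\eta^3+i\eta^4$. Together with the conjugate identities, this
gives
\begin{equation}\label{eq:star}
(\alpha^{1,0}-\alpha^{0,1})\wedge\omega=i*\alpha
\end{equation}
for every complex $1$-form $\alpha$.

\section{$h^{1,1}_{\delbar}$ for metrics with closed Lee form}\label{main}

We begin with the analytic step, which is valid in every dimension.

\begin{lemma}\label{lemma:coexact}
Let $M$ be a compact Riemannian manifold, $\theta$ a closed real $1$-form and
$f\in\mathcal{C}^\infty(M,\C)$. If
$$
\alpha:=df+f\theta=d^*\beta
$$
for some $2$-form $\beta$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Taking real and imaginary parts, we may assume that $f$ and $\beta$ are real. For
every smooth $\varphi:\R\to\R$ the form $\varphi(f)\,df$ is closed, hence
\begin{equation}\label{eq:orthogonal}
(\alpha,\varphi(f)\,df)=0.
\end{equation}
For $0<\eps\leq1$ consider the following smooth functions of $f$:
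$$
r=\sqrt{f^2+\eps^2},\qquad s=\frac{f}{r},\qquad w=\frac{\eps^2}{r^3}.
$$
They satisfy $ds=w\,df$. With $\varphi(f)=w^2$, equation \eqref{eq:orthogonal}
reads $\|ds\|^2+(fw\,\theta,ds)=0$. The function $fw=(f/r)(\eps/r)^2$ is bounded by
$1$ in absolute value. As $\eps\to0$ it tends to $0$ at every point, since it
vanishes where $f=0$ and $|fw|\leq\eps^2/f^2$ elsewhere. By the Cauchy--Schwarz
inequality and dominated convergence,
\begin{equation}\label{eq:ds}
\|ds\|\leq\|fw\,\theta\|\longrightarrow0\qquad\text{as }\eps\to0.
\end{equation}
Now $\alpha/r=df/r+s\theta$. Using \eqref{eq:orthogonal} with $\varphi(f)=1/r$,
then $d\theta=0$, and then \eqref{eq:ds}, we get
$$
\int_M\frac{|\alpha|^2}{r}=(\alpha,s\theta)=(\beta,ds\wedge\theta)
\longrightarrow0\qquad\text{as }\eps\to0.
$$
The left-hand side is at least $\|\alpha\|^2/(1+\max|f|)$ for every $\eps$, so
$\alpha=0$.
\end{proof}

In dimension $4$ the lemma separates the two components of a harmonic form.

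\begin{prop}\label{prop:splitting}
Let $(X,J,\omega)$ be a compact almost-Hermitian $4$-manifold with closed Lee form
$\theta$. Then
$$
\mathcal{H}^{1,1}_{\delbar}=\mathcal{H}^-\oplus
\{f\omega\;:\;f\in\mathcal{C}^\infty(X,\C),\ df+f\theta=0\}.
$$
\end{prop}

\begin{proof}
Write a $(1,1)$-form as $\psi=f\omega+\gamma$ according to
\eqref{eq:decomposition}, and set $\alpha=df+f\theta$, so that
$d(f\omega)=\alpha\wedge\omega$. If $\psi$ is $\delbar$-harmonic, then
\eqref{eq:harmonic} gives
$$
\del\gamma=\del(f\omega)=\alpha^{1,0}\wedge\omega,\qquad
\delbar\gamma=-\delbar(f\omega)=-\alpha^{0,1}\wedge\omega.
$$
By \eqref{eq:star}, the sum of these equations is $d\gamma=i*\alpha$. Since
$*\gamma=-\gamma$, and $*^2=-1$ on $1$-forms,
\begin{equation}\label{eq:gamma}
d^*(i\gamma)=i*d\gamma=\alpha.
\end{equation}
Lemma \ref{lemma:coexact} yields $\alpha=0$, and therefore $d\gamma=0$.

Conversely, if $\alpha=0$ and $d\gamma=0$, then the $(1,1)$-forms
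$\psi=f\omega+\gamma$ and $*\psi=f\omega-\gamma$ are closed, so $\psi$ is
$\delbar$-harmonic by \eqref{eq:harmonic}.
\end{proof}

It remains to solve $df+f\theta=0$. This gives Theorem 1, together with the
harmonic forms themselves.

\begin{theorem}\label{thm:main}
Let $(X,J,\omega)$ be a compact almost-Hermitian $4$-manifold with Lee form
$\theta$. If $\theta=du$ for a real function $u$, then
$$
\mathcal{H}^{1,1}_{\delbar}=\mathcal{H}^-\oplus\C\,e^{-u}\omega,\qquad
h^{1,1}_{\delbar}=b_-+1.
$$
If $\theta$ is closed and not exact, then
$$
\mathcal{H}^{1,1}_{\delbar}=\mathcal{H}^-,\qquad h^{1,1}_{\delbar}=b_-.
$$
\end{theorem}

\begin{proof}
On a connected open set where $\theta=du$ we have $df+f\theta=e^{-u}d(e^uf)$, so
the solutions of $df+f\theta=0$ there are the functions $ce^{-u}$ with $c\in\C$.
By Proposition \ref{prop:splitting}, this proves the first statement.

If $\theta$ is closed, such open sets cover $X$. The zero set of a global solution
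$f$ is thus open as well as closed. Hence a solution $f\not\equiv0$ has no zeros,
and then $\theta=-d\log|f|$ is exact. So for non-exact $\theta$ the only solution
is $f=0$, and Proposition \ref{prop:splitting} gives the second statement.
\end{proof}

\begin{rem}
Holt's bounds $b_-\leq h^{1,1}_{\delbar}\leq b_-+1$ for arbitrary metrics
\cite[Theorem 3.1]{holt} can be recovered in the same way, because neither
\eqref{eq:ds} nor \eqref{eq:gamma} uses $d\theta=0$. Let $f$ be real, with
$df+f\theta$ being $d^*$-exact. Since $s\to\operatorname{sign}f$ in $L^2$, estimate
\eqref{eq:ds} and the Poincar\'e inequality show that $\operatorname{sign}f$ is
constant almost everywhere. So $\int_Xf=0$ forces $f=0$, and this extends to
complex $f$ through real and imaginary parts. The linear functional
$f\omega+\gamma\mapsto\int_Xf$ on $\mathcal{H}^{1,1}_{\delbar}$ therefore has kernel
$\mathcal{H}^-$.
\end{rem}

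\section{Explicit harmonic forms on the Kodaira--Thurston manifold}
\label{section:example}

To see Theorem \ref{thm:main} at work, we return to the family constructed in
\cite[Example 4.1]{tardini-tomassini}. The Kodaira--Thurston manifold $X$ is the
product of the Heisenberg nilmanifold with a circle. It has $b_+=b_-=2$ and carries
a global coframe $e^1,\dots,e^4$ with
$$
de^1=de^2=de^4=0,\qquad de^3=-e^{12}.
$$
Thus $de^{34}=-e^{124}$, and the other five forms $e^{jk}$ with $j<k$ are closed.

\begin{ex}
For real $a$ with $0<|a|<1$, define $(J_a,\omega_a)$ by taking
$$
(\eta^1,\eta^2,\eta^3,\eta^4)=(e^1+ae^4,\ e^3,\ e^2,\ e^4)
$$
as the coframe of Section \ref{preliminaries}. Then
$$
d\omega_a=d(\eta^{12}-\eta^{34})=ae^{124},\qquad
d(\eta^{13}+\eta^{24})=-e^{124},\qquad
d(\eta^{14}-\eta^{23})=0.
$$
The Lee form is $a\eta^1$. It is closed, and it is not exact because it has no
zeros and $X$ is compact. By Theorem \ref{thm:main}, for the metric $\omega_a$,
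$$
\mathcal{H}^{1,1}_{\delbar}=\mathcal{H}^-=
\C\left\langle\eta^{14}-\eta^{23},\
\eta^{12}-\eta^{34}+a(\eta^{13}+\eta^{24})\right\rangle.
$$
On the other hand, the real $(1,1)$-form
$\tilde\omega_a=\omega_a+a(\eta^{13}+\eta^{24})$ is closed. It is also positive, its
eigenvalues relative to $\omega_a$ being $1\pm a$. Hence, on the same
almost-complex manifold $(X,J_a)$, the number $h^{1,1}_{\delbar}$ equals $2$ for
$\omega_a$ and $3$ for $\tilde\omega_a$, as Tardini and Tomassini found.
\end{ex}

\begin{thebibliography}{99}

\bibitem{droniou-vazquez}
J. Droniou, J.-L. V\'azquez, Noncoercive convection-diffusion elliptic problems
with Neumann boundary conditions, {\em Calc. Var. Partial Differential Equations}
\textbf{34} (2009), 413--434.

\bibitem{gauduchon-CRAS}
P. Gauduchon, Le th\'eor\`eme de l'excentricit\'e nulle, {\em C. R. Acad. Sci.
Paris S\'er. A-B} \textbf{285} (1977), A387--A390.

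\bibitem{gauduchon}
P. Gauduchon, La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte,
{\em Math. Ann.} \textbf{267} (1984), 495--518.

\bibitem{hirzebruch}
F. Hirzebruch, Some problems on differentiable and complex manifolds,
{\em Ann. of Math. (2)} \textbf{60} (1954), 213--236.

\bibitem{holt}
T. Holt, Bott-Chern and $\delbar$ harmonic forms on almost Hermitian
$4$-manifolds, arXiv:2111.00518.

\bibitem{holt-zhang}
T. Holt, W. Zhang, Harmonic forms on the Kodaira-Thurston manifold,
{\em Adv. Math.} \textbf{400} (2022), 108277.

\bibitem{jiang-qian-qian}
D.-Q. Jiang, M. Qian, M.-P. Qian, {\em Mathematical Theory of Nonequilibrium
Steady States}, Lecture Notes in Math. \textbf{1833}, Springer, 2004.

\bibitem{piovani}
R. Piovani, Dolbeault harmonic $(1,1)$-forms on $4$-dimensional compact quotients
of Lie groups with a left invariant almost Hermitian structure, arXiv:2203.07235.

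\bibitem{piovani-survey}
R. Piovani, Harmonic $(1,1)$-forms on compact almost Hermitian $4$-manifolds,
{\em Riv. Mat. Univ. Parma} \textbf{13} (2022), 671--692.

\bibitem{piovani-tomassini}
R. Piovani, A. Tomassini, On the dimension of Dolbeault harmonic $(1,1)$-forms on
almost Hermitian $4$-manifolds, arXiv:2201.12080.

\bibitem{tardini-tomassini}
N. Tardini, A. Tomassini, $\delbar$-Harmonic forms on $4$-dimensional
almost-Hermitian manifolds, arXiv:2104.10594.

\bibitem{zhang}
W. Zhang, Almost complex Hodge theory, arXiv:2203.09274.

\end{thebibliography}

\end{document}
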